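\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gd}{\mathfrak d}
\newcommand{\IH}{\mathscr H}
\newcommand{\tN}{\widetilde N}
\newcommand{\tc}{\mathtt c}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\sm}{\smallsetminus}
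\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}

\title[A short proof of refinement invariance]{A short proof of the refinement invariance of intersection (co)homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Saralegi-Aranguren's theorem that ten intersection (co)homologies of a CS-set are invariant under coarsening and refinement. The theory of the coarse stratification is studied directly in the charts of the fine one, by means of two explicit homotopies. The proof needs no intermediate stratification, no comparison of links and no sheaves.
\end{abstract}

\maketitle

Suppose that a space $X$ is a CS-set in two ways, $\cS$ and $\cT$, and that $\cS$ \emph{refines} $\cT$: every stratum $S\in\cS$ lies in a stratum $S^I\in\cT$. Take perversities $\ov p$ on $\cS$ and $\ov q$ on $\cT$.

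\begin{center}
\em When does the identity $I\colon X\to X$ induce an isomorphism
$H^{\ov p}_*(X;\cS)\cong H^{\ov q}_*(X;\cT)$?
\end{center}

Saralegi-Aranguren \cite{SA} gives an answer for this homology and nine related theories. Our purpose is to prove his result more simply, in the same generality.

\smallskip
$\bullet$ {\bf Spaces.} The links are arbitrary compact filtered spaces. Second countability is assumed only for the Borel--Moore and blown-up theories.

\smallskip
$\bullet$ {\bf Perversities.} They are functions of the strata, with values in $\Z\cup\{\pm\infty\}$.

\smallskip
$\bullet$ {\bf (Co)homologies.} We treat the intersection homology $H^{\ov p}_*$ and the tame one $\gH^{\ov p}_*$, their Borel--Moore versions, their dual cohomologies, and the blown-up cohomology $\IH^*_{\ov p}$. Each cohomology comes with closed and with compact supports.

\medskip
Write $\ov t$ for the top perversity and $D\ov p=\ov t-\ov p$. We call the pair $(\ov p,\ov q)$ \emph{compatible} if
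\begin{equation}\label{C}
\ov q(S^I)\le \ov p(S)\qquad\text{and}\qquad D\ov q(S^I)\le D\ov p(S)\qquad\text{for all }S\in\cS.
\end{equation}
Theorem~\ref{thA} gives the ten isomorphisms for every compatible pair. This includes the two situations of \cite{SA}.

\smallskip
$-$ \emph{Push-forward}: $\ov p$ is a $K$-perversity and $\ov q=I_\star\ov p$ (cf. Lemma~\ref{K}).

\smallskip
$-$ \emph{Pull-back}: $\ov p=I^\star\ov q$, and no stratum of codimension one becomes regular (cf. Theorem~\ref{thB}).

\medskip
Invariance theorems begin with Goresky and MacPherson \cite{GM1,GM2}. Inequalities of the form \eqref{C} appear in the work of Valette \cite{Va} on PL-pseudomanifolds and of Friedman \cite[Remark 2]{F2} on CS-sets. For CS-sets, the earlier proofs are of two kinds.

\begin{itemize}
\item[-] \emph{Comparison of links.} King \cite{Ki} and Chataur, Saralegi-Aranguren and Tanr\'e \cite{CSTinv} compare a stratification with the intrinsic one. In \cite{SA}, a general refinement is factored into simple ones, and the intermediate stratifications are shown to be CS-sets. At each step, Stallings' theorem on cones is used to exhibit the fine link as the join of the coarse link with a homology sphere. The (co)homologies of this join are then computed.

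\item[-] \emph{Sheaves.} The shortest argument we know, and the closest to ours, is Friedman's \cite[Proof 2]{F2}, extended to general perversities in \cite{F3}; see also \cite{HS}. It checks the stalk and costalk axioms of the fine stratification on the Deligne sheaf of the coarse one. It rests on the axiomatic characterization of that sheaf, the equivalence of two systems of axioms, constructibility theorems on CS-sets and a K\"unneth formula for costalks. To reach singular (co)chains one must also identify them with the Deligne sheaf. The space is paracompact, the coefficients are finitely generated, and the theory obtained is the tame one, which may differ from $H^{\ov p}_*$ when $\ov p\not\le\ov t$.
\end{itemize}

Here is the idea of our proof. Let $x\in S\subset T=S^I$, let $V=\R^a\times\rc L$ be an $\cS$-chart of $x$ and let $W\subset V$ be any $\cT$-chart of $x$. Write $h$ for the homology defined by $\cT$ and $\ov q$. A homotopy which preserves the strata of $\cS$ also preserves those of $\cT$, so we may use the coordinates of $V$ to study $h$. Shrinking $V$ shows that $h_k(V)$ is a retract of $h_k(W)$. Sliding along the Euclidean factors gives
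\[
h_k(V,V\sm S)\cong h_{k+\dim S}(X,X\sm\{x\})\cong h_{k+\dim S-\dim T}(W,W\sm T).
\]
Under \eqref{C}, these two facts show that $h$ obeys on $V$ the cone formula of $\cS$ and $\ov p$. A Mayer--Vietoris argument ends the proof.

The principle that one inequality controls the stalk at a point and the other the costalk comes from \cite{GM2,F2}. What we add is that both estimates follow from the two homotopies above, and that they suffice to compare the complexes themselves. None of the sheaf-theoretic results just listed is needed, and one argument covers the ordinary, tame and blown-up theories. No result of \cite{SA} is used. The facts about intersection (co)homology that we quote are the standard properties for a single stratification (Section~\ref{s1}) and the existence of the pull-back of blown-up cochains (Paragraph~\ref{morph}).

\medskip
Chains have coefficients in any abelian group $G$, and blown-up cochains in any commutative ring $R$. For the four cohomologies defined by $\Hom$, we take $G=R$ a Dedekind domain, for instance a field or a principal ideal domain. This is the setting of the universal coefficient sequences through which \cite{SA} treats them. We write $\tc L$ for the closed cone and $\rc L=L\times[0,1[\,/\,L\times\{0\}$ for the open cone, with points $[z,t]$ and apex $\tv$. By convention, $\rc\emptyset=\{\tv\}$.

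\tableofcontents

\section{Intersection (co)homologies of filtered spaces}\label{s1}

\begin{quote}
Three complexes give rise to all the theories of this work. We recall them, list the properties they share, and describe the changes of supports.
\end{quote}

\subsection{Filtered spaces and perversities}
A \emph{filtered space} is a Hausdorff space with closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$. Its \emph{strata} of dimension $i$ and codimension $n-i$ are the components of $X_i\sm X_{i-1}$. They are \emph{regular} if $i=n$ and \emph{singular} otherwise. We denote by $\cS$ the set of strata, and write $S\preceq Q$ for $S\subset\ov Q$.

A \emph{perversity} is a map $\ov p\colon\cS\to\Z\cup\{\pm\infty\}$ which is zero on regular strata. The top perversity has the value $\ov t(S)=\codim S-2$ on singular strata. Open subsets inherit the filtration and the perversity.

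\subsection{The complexes {\rm(cf. \cite{CSTinv,CSTbl})}}
A singular simplex $\sigma\colon\Delta\to X$ is \emph{filtered} if there is a decomposition $\Delta=\Delta_0*\dots*\Delta_n$, respecting the order of the vertices, with $\sigma^{-1}X_i=\Delta_0*\dots*\Delta_i$ for all $i$. Factors may be empty, and $\sigma$ is \emph{regular} if $\Delta_n\ne\emptyset$. The simplex is \emph{allowable} if
\begin{equation}\label{allow}
\|\sigma\|_S:=\dim\sigma^{-1}X_{\dim S}\le\dim\Delta-2-D\ov p(S)
\end{equation}
for each singular stratum $S$ that it meets. A chain is allowable if all its simplices are.

\smallskip
+ The complex $C^{\ov p}_*(X)$ consists of the allowable chains with allowable boundary. The \emph{tame} complex $\gC^{\ov p}_*(X)$ is defined in the same way from regular simplices, with the boundary $\gd$ which omits the non-regular faces. Their homologies are $H^{\ov p}_*$ and $\gH^{\ov p}_*$. Locally finite chains give the \emph{Borel--Moore} complexes $C^{BM,\ov p}_*$, $\gC^{BM,\ov p}_*$ and homologies $H^{BM,\ov p}_*$, $\gH^{BM,\ov p}_*$.

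\smallskip
+ For $U$ open, put $C^{\ov p}_*(X,U)=C^{\ov p}_*(X)/C^{\ov p}_*(U)$. Applying $\Hom_R(-,M)$, for a fixed $R$-module $M$, gives the cohomologies $H^*_{\ov p}(X,U)$ and $H^*_{\ov p}(X)=H^*_{\ov p}(X,\emptyset)$. We set $H^*_{\ov p,c}(X)=\varinjlim_KH^*_{\ov p}(X,X\sm K)$, where $K$ is compact. The tame versions are $\gH^*_{\ov p}$ and $\gH^*_{\ov p,c}$.

\smallskip
+ A \emph{blown-up cochain} $\omega$ assigns to each regular simplex $\sigma$ an element
\[
\omega_\sigma\in N^*(\tc\Delta_0)\otimes\dots\otimes N^*(\tc\Delta_{n-1})\otimes N^*(\Delta_n),
\]
compatibly with restriction to regular faces. Here $N^*$ denotes simplicial cochains. It is allowable if, whenever $\sigma$ meets a singular stratum $S$ of dimension $i$, the restriction of $\omega_\sigma$ from $\tc\Delta_i$ to $\Delta_i$ has total degree at most $\ov p(S)$ in the factors of index $>i$. Allowable cochains with allowable coboundary form the complex $\tN^*_{\ov p}(X)$. Those which vanish on all the simplices missing some compact set form $\tN^*_{\ov p,c}(X)$. The cohomologies are $\IH^*_{\ov p}$ and $\IH^*_{\ov p,c}$.

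\smallskip
In a bounded range of degrees, none of these complexes changes if the values $\pm\infty$ of $\ov p$ are replaced by $\pm N$, with $N$ large. So the results quoted below hold for infinite values too.

\subsection{Main properties}\label{props}
A \emph{basic theory} of $(X,\cS,\ov p)$ is one of the following functors $A$ of the open subset $U\subset X$. Each has a \emph{cut-off} perversity $\ov d$.
\begin{center}
\begin{tabular}{lll}
(I) & $A(U)=C^{\ov p}_*(U)$, augmented by $G$ in degree $-1$, & $\ov d=D\ov p$;\\[1mm]
(II) & $A(U)=\gC^{\ov p}_*(U)$, & $\ov d=D\ov p$;\\[1mm]
(III) & $A(U)=\tN^*_{\ov p}(U)$, & $\ov d=\ov p$.
\end{tabular}
\end{center}
In case (III) we always assume $X$ locally compact and second countable, so that its open subsets are paracompact.

We write $h_k(U)$ for the (co)homology of $A(U)$ in degree $k$. For $U'\subset U$, relative groups are defined by the mapping cone. Thus there are exact sequences
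\[
\cdots\to h_k(U')\to h_k(U)\to h_k(U,U')\to h_{k-1}(U')\to\cdots,
\]
and similar ones for triples. \emph{In case (III), all the arrows between complexes $A(-)$, and between the groups derived from them, are to be reversed. The indices do not change, and ``injective'' and ``surjective'' are exchanged.} With this convention, the three theories have the following properties.

\medskip
a. {\bf Mayer--Vietoris.} For $U,U'$ open, the total complex of
\[
A(U\cap U')\to A(U)\oplus A(U')\to A(U\cup U')
\]
is acyclic. This gives the Mayer--Vietoris sequence and the excision isomorphism $h_*(U,U\cap U')\cong h_*(U\cup U',U')$. For chains, it says that $A(U)+A(U')\hookrightarrow A(U\cup U')$ is a quasi-isomorphism \cite[Proposition 4.1 and its proof]{CSTinv}. In case (III), the three terms restrict by quasi-isomorphisms to a short exact sequence of complexes of small cochains \cite[Theorems B and C]{CSTbl}.

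\medskip
b. {\bf Homotopy.} Let $U'\subset U$ be open. A \emph{deformation of $U$ into $U'$} is a homotopy $F_s\colon U\to U$ with $F_0=\mathrm{id}$, $F_s(U')\subset U'$ and $F_1(U)\subset U'$, such that each path $s\mapsto F_s(y)$ stays in one stratum. If there is one, then $h_*(U,U')=0$.

Indeed, the projection $\R\times U\to U$ induces an isomorphism (\cite[Corollary 3.14]{CSTinv}, \cite[Theorem D]{CSTbl}). Hence $F_0$ and $F_1$ induce the same map on $h_*(U)$, and likewise on $h_*(U')$. So $F_1$ provides an inverse of $h_*(U')\to h_*(U)$.

\medskip
c. {\bf Cone formula.} Let $V=\R^a\times\rc L$, with $L$ a compact filtered space, and let $S$ be the singular stratum $\R^a\times\{\tv\}$. Then
\begin{equation}\label{cone}
h_k(V)=0\ \text{ if }k>\ov d(S),\qquad h_k(V\sm S)\xrightarrow{\ \cong\ }h_k(V)\ \text{ if }k\le\ov d(S).
\end{equation}
See \cite[Section 5]{CSTinv} and \cite[Theorem E]{CSTbl}; the factor $\R^a$ is removed by projection. In case (I), the augmentation cancels the exceptional group $H_0^{\ov p}(V)=G$ which occurs when $\ov d(S)<0$.

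\medskip
d. {\bf Unions.} In cases (I) and (II), $A$ takes directed unions to direct limits, since simplices are compact. In case (III), it takes disjoint unions to products, since simplices are connected.

\subsection{Supports}\label{supp}
In this paragraph $X$ is locally compact and second countable, and $K$ runs over its compact subsets. The tame case of the first lemma is known \cite[Section 3]{CSTdel}.

\begin{lemma}\label{BM}
We have $C^{BM,\ov p}_*(X)=\varprojlim_K C^{\ov p}_*(X,X\sm K)$, and likewise for $\gC$.
\end{lemma}

\begin{proof}
For a locally finite chain $\xi$, let $\xi^K$ be the finite sum of its terms which meet $K$. Two chains $\eta,\eta'\in C^{\ov p}_*(X)$ agree in $C^{\ov p}_*(X,X\sm K)$ exactly when $\eta^K=\eta'^K$. So the limit consists of the locally finite chains $\xi$ such that, for each $K$, we have $\xi^K=\eta^K$ for some $\eta\in C^{\ov p}_*(X)$. Then $(\partial\xi)^K=(\partial\eta)^K$, so $\xi$ and $\partial\xi$ are allowable.

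Conversely, take $\xi\in C^{BM,\ov p}_*(X)$ and fix $K$. Let $\eta$ be the sum of the terms of $\xi$ which have the same first vertex as some term of $\xi^K$. It is finite and $\eta^K=\xi^K$. Deleting the first vertex of an allowable simplex lowers both sides of \eqref{allow} by one, for each stratum which is still met. So every non-allowable face keeps the first vertex. The coefficient of a non-allowable simplex in $\partial\eta$ is therefore either zero or its coefficient in $\partial\xi$, which is also zero. Hence $\eta\in C^{\ov p}_*(X)$. The same argument applies to $\gd$.
\end{proof}

Given an open cover $\cU$, let $\tN^{*,\cU}_{\ov p}$ and $\tN^{*,\cU}_{\ov p,c}$ be the blown-up complexes defined on the \emph{small} simplices, those contained in a member of $\cU$. We use two known facts.
\begin{itemize}
\item[-] The restrictions $\tN^*_{\ov p}\to\tN^{*,\cU}_{\ov p}$ and $\tN^*_{\ov p,c}\to\tN^{*,\cU}_{\ov p,c}$ are quasi-isomorphisms (\cite[Theorem B]{CSTbl}, \cite[Proposition 2.6]{CSTpd}).
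\item[-] Any function $f\colon X\to R$ defines a cochain $\tilde f\in\tN^0_{\ov 0}(X)$. The product $\omega\mapsto\tilde f\smile\omega$ is computed simplex by simplex and preserves $\ov p$-intersection cochains. On a simplex where $f$ is constant, it is the multiplication by that constant \cite[Proposition 4.2 and Lemma 10.2]{CSTbl}.
\end{itemize}
The use of $\tilde f$ to truncate a cochain is borrowed from \cite{CSTpd,SA}.

\begin{lemma}\label{cpt}
For a locally finite cover $\cU$ by relatively compact open sets, the sequence
\[
0\to\tN^{*,\cU}_{\ov p,c}(X)\to\tN^{*,\cU}_{\ov p}(X)\to\varinjlim_K\tN^{*,\cU}_{\ov p}(X\sm K)\to0
\]
is exact.
\end{lemma}

\begin{proof}
Only surjectivity needs a proof. Let $\omega\in\tN^{*,\cU}_{\ov p}(X\sm K)$. The members of $\cU$ which meet $K$ lie in a compact set $K'$. Let $f$ be the characteristic function of $X\sm K'$. The cochain $\tilde f\smile\omega$ vanishes on the simplices contained in $K'$, and every small simplex meeting $K$ is contained in $K'$. So $\tilde f\smile\omega$ extends by zero to an element of $\tN^{*,\cU}_{\ov p}(X)$, equal to $\omega$ on $X\sm K'$.
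\end{proof}

\section{CS-sets and refinements}\label{s2}

\begin{quote}
We study a basic theory of the coarse stratification on a chart of the fine one. We then give the tool which passes from charts to arbitrary open subsets.
\end{quote}

\subsection{CS-sets}\label{CS}
A filtered space $(X,\cS)$ is a \emph{CS-set} if each point $x$ of each stratum $S$ has a \emph{chart}, that is, an open neighborhood $V$ with an identification
\[
V=\R^a\times\rc L,\qquad a=\dim S,\qquad x=(0,\tv),\qquad V\cap S=\R^a\times\{\tv\}.
\]
If $S$ is regular, $L$ is empty. Otherwise $L$ is a non-empty compact filtered space of dimension $n-a-1$, and $V\cap X_{a+j+1}=\R^a\times\rc L_j$ for $j\ge-1$.

Such a space is locally compact, its strata are manifolds and its regular part is dense. Since $L$ is compact, the charts
\[
V_\varepsilon=\{(u,[z,t])\in V\mid \|u\|<\varepsilon,\ t<\varepsilon\},\qquad 0<\varepsilon<1,
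\]
form a neighborhood basis of $x$. We also have the frontier property:
\begin{equation}\label{front}
\text{if a stratum $Q\ne S$ meets $V$, then $S\preceq Q$ and $\dim S<\dim Q$.}
\end{equation}
Indeed, $Q$ contains a subset $\R^a\times\{z\}\times{]0,1[}$, so $\dim Q>a$ and $V\cap S\subset\ov Q$. Applied at each point of $S\cap\ov Q$, this shows that $S\cap\ov Q$ is open and closed in the connected set $S$.

\subsection{Refinements}
For two CS-set structures on $X$, we write $(X,\cS)\triangleleft(X,\cT)$ if each $S\in\cS$ lies in a stratum $S^I\in\cT$. We allow $\cS=\cT$. By invariance of domain, both structures have the same dimension $n$, and $\dim S\le\dim S^I$. A singular stratum $S$ is \emph{exceptional} if $S^I$ is regular, and \emph{$1$-exceptional} if moreover $\codim S=1$.

\subsection{Local calculations}
We fix a refinement $(X,\cS)\triangleleft(X,\cT)$, a basic theory $h$ of $(X,\cT,\ov q)$ with cut-off $\ov e$, and an $\cS$-chart $V=\R^a\times\rc L$ of a point $x\in S$. A deformation for $\cS$ is also a deformation for $\cT$, so property \ref{props}.b of $h$ applies to it.

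\begin{lemma}\label{slide}
We have $h_k(V,V\sm S)\cong h_{k+\dim S}(X,X\sm\{x\})$ for all $k$.
\end{lemma}

\begin{proof}
Put $Z_j=\R^j\times\{0\}\times\{\tv\}\subset V$, so that $Z_0=\{x\}$ and $Z_a=V\cap S$. For $1\le j\le a$, let $U_\pm$ be the complement in $V$ of the half-space $Z_j\cap\{\pm u_j\ge0\}$. Then
\[
U_+\cap U_-=V\sm Z_j,\qquad U_+\cup U_-=V\sm Z_{j-1}.
\]
Replacing the coordinate $u_j$ by $(1-s)u_j\mp s$ is a deformation of $V$ into $U_\pm$. Thus $h_*(V,U_\pm)=0$. The exact sequences of triples and excision give
\[
h_k(V,U_+\cap U_-)\cong h_k(U_+,U_+\cap U_-)\cong h_k(U_+\cup U_-,U_-)\cong h_{k+1}(V,U_+\cup U_-).
\]
Taking $j=a,\dots,1$, we get $h_k(V,V\sm S)\cong h_{k+a}(V,V\sm\{x\})$. A last excision replaces $V$ by $X$.
\end{proof}

\begin{proposition}\label{local}
Let $T=S^I$. Then
\begin{itemize}
\item[(a)] $h_k(V)=0$ for $k>\ov e(T)$;
\item[(b)] $h_k(V,V\sm S)=0$ for $k<\codim S-D\ov e(T)$.
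\end{itemize}
\end{proposition}

\begin{proof}
Choose a $\cT$-chart $W\subset V$ of $x$. We have
\begin{equation}\label{W}
h_k(W)=0\ \text{ for }k>\ov e(T),\qquad h_k(W,W\sm T)=0\ \text{ for }k<\codim T-D\ov e(T).
\end{equation}
If $T$ is regular, this holds because $W=\R^n$, $W\sm T=\emptyset$ and both bounds are $0$. If $T$ is singular, the second bound is $\ov e(T)+2$, and \eqref{W} follows from \eqref{cone}: the map $h_k(W\sm T)\to h_k(W)$ is always surjective, and it is injective for $k\le\ov e(T)$.

(a) Choose $\varepsilon$ with $V_\varepsilon\subset W$. The formula
\[
F_s(u,[z,t])=\big((1-s)u,\,[z,(1-s+s\varepsilon)t]\big)
\]
defines a deformation of $V$ into $V_\varepsilon$. So the composite $h_k(V_\varepsilon)\to h_k(W)\to h_k(V)$ is an isomorphism. Its middle term is zero for $k>\ov e(T)$.

(b) Apply Lemma~\ref{slide} to $V$, and then to $W$ with $\cT$ in place of $\cS$:
\[
h_k(V,V\sm S)\cong h_{k+\dim S}(X,X\sm\{x\})\cong h_{k+\dim S-\dim T}(W,W\sm T).
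\]
By \eqref{W}, the last group is zero for $k<\codim S-D\ov e(T)$.
\end{proof}

\subsection{Comparison tool}
The next lemma is a form of the usual local-to-global principle (compare \cite[Chapter VI]{Br} and \cite[Section 5.1]{F1}). The basis need not be stable under intersections.

\begin{lemma}\label{glue}
Let $\Phi$ be a natural chain map between two basic theories of the same type on a space $X$, possibly for different filtrations. Suppose that an open subset $O$ has a basis of open sets, including $\emptyset$, on which $\Phi$ is a quasi-isomorphism. Then $\Phi$ is a quasi-isomorphism on every open subset of $O$.
\end{lemma}

\begin{proof}
The mapping cone of $\Phi$ inherits properties \ref{props}.a and \ref{props}.d. Let $m_k$ be its (co)homology. We prove by induction on $k$ that $m_k(U)=0$ for all open $U\subset O$. This is clear for $k\le-2$. If it holds for $k-1$, we have exact sequences
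\[
m_k(U')\oplus m_k(U'')\to m_k(U'\cup U'')\to m_{k-1}(U'\cap U'')=0.
\]
So the family of open subsets of $O$ on which $m_k$ vanishes is stable under finite unions. It contains the basis. In cases (I) and (II) it is also stable under directed unions, and we are done.

In case (III) it is stable under disjoint unions. Exhaust $U$ by compact sets $K_i\subset\Int K_{i+1}$, with $K_i=\emptyset$ for $i\le0$. Cover $K_i\sm\Int K_{i-1}$ by finitely many members of the basis lying in $\Int K_{i+1}\sm K_{i-2}$, and call their union $U_i$. Then $U_i\cap U_j=\emptyset$ for $|i-j|\ge3$. So $U$ is the union of the three sets $\bigsqcup_{i\equiv r\bmod 3}U_i$, each of which is in the family.
\end{proof}

\section{Invariance by coarsening and by refinement}\label{s3}

\begin{quote}
We check that $K$-perversities give compatible pairs, and we prove the invariance for every compatible pair. A refinement $(X,\cS)\triangleleft(X,\cT)$ of CS-sets is fixed.
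\end{quote}

\subsection{$K$-perversities}
The \emph{pull-back} of a perversity $\ov q$ on $\cT$ is $I^\star\ov q(S)=\ov q(S^I)$. The \emph{push-forward} of a perversity $\ov p$ on $\cS$ is given on singular strata by $I_\star\ov p(T)=\inf\{\ov p(S)\mid S^I=T\}$.

\begin{definition}[\cite{SA}]
A perversity $\ov p$ on $\cS$ is a \emph{$K$-perversity} if, whenever $S^I=Q^I$,
\begin{itemize}
\item[(K1)] $S\preceq Q$ implies $\ov p(Q)\le\ov p(S)\le\ov p(Q)+\ov t(S)-\ov t(Q)$;
\item[(K2)] $\dim S=\dim Q$ implies $\ov p(S)=\ov p(Q)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{K}
If $\ov p$ is a $K$-perversity, then $(\ov p,I_\star\ov p)$ is compatible.
\end{lemma}

\begin{proof}
Let $S\in\cS$ and $T=S^I$. Among the strata $Q\subset T$ with $S\preceq Q$, choose one of largest dimension. By \eqref{front}, a chart of a point of $Q$ meets no other stratum contained in $T$. So $Q$ is open in $T$, whence $\dim Q=\dim T$ and $\ov t(Q)=\ov t(T)$. By (K2), the value $\ov p(Q)$ depends only on $T$. By (K1), it is at most $\ov p(S)$, and $S\subset T$ was arbitrary. Hence $\ov p(Q)=I_\star\ov p(T)$; both are zero if $T$ is regular. Now (K1) for $S\preceq Q$ is exactly \eqref{C}.
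\end{proof}

\subsection{Morphisms}\label{morph}
Let $(\ov p,\ov q)$ be compatible. The identity induces a natural map between the basic theories of $(\cS,\ov p)$ and $(\cT,\ov q)$. For chains this is \cite[Proposition 3.11]{CSTinv}, and we recall the reason.

\smallskip
(I) An $\cS$-filtered simplex $\sigma$ meets a chain of strata $S_1\preceq\dots\preceq S_r$, and $\dim S_j^I$ is non-decreasing in $j$. So $\sigma$ is $\cT$-filtered. If it meets $T\in\cT$, then $\|\sigma\|_T=\|\sigma\|_{S_j}$ for the last $S_j\subset T$. By \eqref{allow} and the second inequality of \eqref{C}, a $\ov p$-allowable simplex is $\ov q$-allowable. The map is the resulting inclusion.

\smallskip
(II) We must also see that the two boundaries $\gd$ agree on a regular $\ov p$-allowable simplex $\sigma$. An $\cS$-regular face is $\cT$-regular. A face of codimension one which is not $\cS$-regular lies in $\ov S$, for a singular stratum $S$ with $\|\sigma\|_S=\dim\Delta-1$. Then $D\ov q(S^I)\le D\ov p(S)<0$. So $S^I$ is singular and the face is not $\cT$-regular.

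\smallskip
(III) Since $I^\star\ov q\le\ov p$ and $\codim S^I\le\codim S$ for all $S$, \cite[Theorem A]{CSTbl} gives a cochain map $I^*\colon\tN^*_{\ov q}(X;\cT)\to\tN^*_{\ov p}(X;\cS)$. It is defined simplex by simplex: $(I^*\omega)_\sigma$ is the image of $\omega_\sigma$ under a linear map which depends only on the two decompositions of $\Delta$, and which is the identity when they coincide. So $I^*$ commutes with restriction to open subsets and to small simplices, and it preserves supports.

\subsection{Main results}

\begin{theorem}[\bf Invariance by coarsening]\label{thA}
Let $(X,\cS)\triangleleft(X,\cT)$ be a refinement of CS-sets. Let $\ov p$ be a $K$-perversity and $\ov q=I_\star\ov p$ or, more generally, let $(\ov p,\ov q)$ be any compatible pair. Then the identity induces isomorphisms
\[
\begin{array}{ll@{\qquad}ll}
\mathrm{(R1)}&H^{\ov p}_*(X;\cS)\cong H^{\ov q}_*(X;\cT),&
\mathrm{(R2)}&H_{\ov p}^*(X;\cS)\cong H_{\ov q}^*(X;\cT),\\[2mm]
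\mathrm{(R3)}&H_{\ov p,c}^*(X;\cS)\cong H_{\ov q,c}^*(X;\cT),&
\mathrm{(R4)}&\gH^{\ov p}_*(X;\cS)\cong\gH^{\ov q}_*(X;\cT),\\[2mm]
\mathrm{(R5)}&\gH_{\ov p}^*(X;\cS)\cong\gH_{\ov q}^*(X;\cT),&
\mathrm{(R6)}&\gH_{\ov p,c}^*(X;\cS)\cong\gH_{\ov q,c}^*(X;\cT).
\end{array}
\]
When $X$ is second countable, it also induces isomorphisms
\[
\begin{array}{ll@{\quad}ll}
\mathrm{(R7)}&H^{BM,\ov p}_*(X;\cS)\cong H^{BM,\ov q}_*(X;\cT),&
\mathrm{(R8)}&\gH^{BM,\ov p}_*(X;\cS)\cong\gH^{BM,\ov q}_*(X;\cT),\\[2mm]
\mathrm{(R9)}&\IH_{\ov p}^*(X;\cS)\cong\IH_{\ov q}^*(X;\cT),&
\mathrm{(R10)}&\IH_{\ov p,c}^*(X;\cS)\cong\IH_{\ov q,c}^*(X;\cT).
\end{array}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{K}, it is enough to treat a compatible pair.

\medskip
\emph{(R1), (R4) and (R9).} Fix one of the types (I), (II), (III). Let $h^\cS$ and $h^\cT$ be the basic theories of $(\cS,\ov p)$ and $(\cT,\ov q)$, with cut-offs $\ov d$ and $\ov e$. Condition \eqref{C} is unchanged when $D$ is applied to both perversities. So, for all three types, it reads
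\begin{equation}\label{de}
\ov e(S^I)\le\ov d(S)\qquad\text{and}\qquad D\ov e(S^I)\le D\ov d(S).
\end{equation}
Let $(X_i)$ be the filtration of $\cS$. We prove, by descending induction on $a$, that $h^\cS_*(U)\to h^\cT_*(U)$ is an isomorphism for every open $U\subset X\sm X_{a-1}$. For $a=n$, the map is induced by the identity of the singular (co)chain complex.

Let $a<n$, and let $V$ be an $\cS$-chart of a point in a stratum $S$ of dimension $a$. By \eqref{de},
\[
\ov d(S)+2=\codim S-D\ov d(S)\le\codim S-D\ov e(S^I).
\]
Hence Proposition~\ref{local} gives $h^\cT_k(V)=0$ for $k>\ov d(S)$, and $h_k^\cT(V,V\sm S)=0$ for $k\le\ov d(S)+1$. So $h^\cT$ satisfies on $V$ the same formula \eqref{cone} as $h^\cS$. Consider the commutative square
\[
\begin{array}{ccc}
h^\cS_k(V\sm S)&\longrightarrow&h^\cS_k(V)\\[1mm]
\downarrow&&\downarrow\\[1mm]
h^\cT_k(V\sm S)&\longrightarrow&h^\cT_k(V).
\end{array}
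\]
The left arrow is an isomorphism by induction, since $V\sm S\subset X\sm X_a$. If $k\le\ov d(S)$, the two horizontal arrows are isomorphisms. If $k>\ov d(S)$, the two groups on the right are zero. In both cases the right arrow is an isomorphism. These charts $V$ and the open subsets of $X\sm X_a$ form a basis of $X\sm X_{a-1}$, so Lemma~\ref{glue} completes the induction.

In case (I) the map is the identity in degree $-1$, so the augmentation may be dropped. We have proved (R1), (R4) and (R9) for every open $U\subset X$. By the five lemma, the maps
\begin{equation}\label{rel}
C^{\ov p}_*(X,U;\cS)\to C^{\ov q}_*(X,U;\cT)\qquad\text{and}\qquad\gC^{\ov p}_*(X,U;\cS)\to\gC^{\ov q}_*(X,U;\cT)
\end{equation}
are quasi-isomorphisms. As in \cite{SA}, the other seven statements are deduced from these three.

\medskip
\emph{(R2), (R3), (R5) and (R6).} Each module in \eqref{rel} embeds in the free module on the simplices not contained in $U$. It is therefore projective, as $R$ is a Dedekind domain. A quasi-isomorphism between bounded below complexes of projective modules is a homotopy equivalence, and remains one after applying $\Hom_R(-,M)$. Taking $U=\emptyset$ gives (R2) and (R5). Taking $U=X\sm K$ and the direct limit over $K$ gives (R3) and (R6).

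\medskip
\emph{(R7) and (R8).} Exhaust $X$ by compact sets $K_i\subset\Int K_{i+1}$. By Lemma~\ref{BM}, each Borel--Moore complex is the limit of the tower of relative complexes $E_i$ of the pairs $(X,X\sm K_i)$. The maps of this tower are surjective, so the sequence
\[
0\to\varprojlim E_i\to\prod E_i\xrightarrow{\ 1-\mathrm{shift}\ }\prod E_i\to0
\]
is exact. The maps \eqref{rel} induce quasi-isomorphisms on the products, and hence on the limits.

\medskip
\emph{(R10).} Choose $\cU$ as in Lemma~\ref{cpt}. The map $I^*$ sends the exact sequence of that lemma for $(\cT,\ov q)$ to the one for $(\cS,\ov p)$. Small cochains compute the same cohomologies (cf. Paragraph~\ref{supp}), and direct limits are exact. By (R9) for $X$ and for the sets $X\sm K$, the map is a quasi-isomorphism on the middle and right terms. So it is one on the left terms, which is (R10).
\end{proof}

\begin{remark}\label{exc}
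For (R1), (R2), (R3) and (R7), the second inequality of \eqref{C} may be dropped on the exceptional strata, where only $\ov p(S)\ge0$ then remains. Indeed, in case (I) that inequality was used twice. In Paragraph~\ref{morph} it is needed only when $S^I$ is singular. Its other use was to get $h^\cT_k(V)=0$ from Proposition~\ref{local}(a). When $S^I$ is regular, $h^\cT_*(W)$ is the reduced homology of $\R^n$, so the proof of (a) gives this vanishing in every degree.
\end{remark}

\begin{theorem}[\bf Invariance by refinement]\label{thB}
Let $(X,\cS)\triangleleft(X,\cT)$ be a refinement of CS-sets without $1$-exceptional strata. Let $\ov q$ be any perversity on $\cT$ and let $\ov p=I^\star\ov q$. Then the identity induces the isomorphisms {\rm(R1)--(R6)}, and also {\rm(R7)--(R10)} when $X$ is second countable.
\end{theorem}

\begin{proof}
Here \eqref{C} follows from $\ov t(S^I)\le\ov t(S)$. Since $\codim S^I\le\codim S$, this inequality can fail only for a $1$-exceptional stratum. So Theorem~\ref{thA} applies.
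\end{proof}

\subsection{Topological invariance}
A CS-set $(X,\cS)$ has an \emph{intrinsic} CS-set structure $\cS^*$. It depends only on the space $X$, and $(X,\cS)\triangleleft(X,\cS^*)$ (cf. \cite{Ki}, \cite[Section 2.10]{F1}). A \emph{King perversity} is a map $\ov p\colon\N\to\Z$ with $\ov p(0)=0$ and $\ov p(k)\le\ov p(k+1)\le\ov p(k)+1$ for $k\ge1$. It is evaluated on a stratum through the codimension. As in \cite{SA}, the classical invariance follows.

\begin{corollary}
Let $\ov p$ be a King perversity, and take $\cT=\cS^*$ and $\ov q=\ov p$. If $0\le\ov p(S)$ for every exceptional stratum $S$, then {\rm(R1)--(R3)} and {\rm(R7)} hold. If $0\le\ov p(S)\le\ov t(S)$ for every such stratum, then {\rm(R1)--(R10)} hold. For {\rm(R7)--(R10)}, the space $X$ is assumed second countable.
\end{corollary}

\begin{proof}
The functions $\ov p(k)$ and $k-2-\ov p(k)$ are non-decreasing for $k\ge1$. This gives \eqref{C} when $S^I$ is singular. The condition is trivial when $S$ is regular, and it reads $0\le\ov p(S)\le\ov t(S)$ when $S$ is exceptional. Apply Theorem~\ref{thA} and Remark~\ref{exc}.
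\end{proof}

\end{document}
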